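\documentclass[12pt,a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\one}{\boldsymbol{1}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\qed}{\hfill $\square$}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem{fact}{Fact}

\begin{document}

\centerline{\Large \bf Single-crossover recombination}

\bigskip
\centerline{\Large \bf solved by a geometric series}

\vspace{10mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{abstract}
The differential equation for single-crossover recombination is
nonlinear, yet it has a closed solution, due to M.~Baake and E.~Baake.
The existing proofs verify an ansatz, compose commuting nonlinear
flows, or pass to a linear system of exponential size.

We give a simpler proof, for arbitrary locally compact site spaces.
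The frequencies of the segments of a sequence form a real triangular
matrix. Up to an integrating factor, it obeys $\dot Z=Z\dot DZ$, with
an explicit diagonal matrix $D$. The solution is the terminating series
$A+ADA+ADADA+\cdots$, and its corner entry is the formula in question.
Linkage disequilibria are obtained from a single matrix inversion.
\end{abstract}

\vspace{5mm}
\noindent Key Words: recombination, measure-valued dynamical systems,
Riccati equation

\bigskip

\section*{Introduction}

A {\em crossover\/} joins the leading part of one genetic sequence to the
trailing part of another. If crossovers occur one at a time, the
distribution of sequences follows, in the infinite population limit
(IPL), a differential equation which is quadratic because two parents
are involved. Following work on finite alphabets \cite{EB}, M.~Baake and
E.~Baake solved this {\em IPL equation\/} in closed form for locally
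compact site spaces. This is the main result, Theorem~2, of
\cite{BB}.\footnote{Numbers of statements in \cite{BB} refer to the
preprint of October 2002.}

Their proof starts from a guess. It shows that the recombination
operators are commuting idempotents, that they act linearly on the
particular convex combinations that were guessed, and that the
coefficients satisfy the resulting system of equations. A shorter proof
was found by M.~Baake \cite{MB}; see \cite{ICM} for a review. It solves
the equation for one crossover position, shows that the resulting
nonlinear flows commute with the recombination operators and hence with
each other, and then composes them. A third route \cite{BBS,fast}, which
covers much more general models, leads to a linear system indexed by
partitions. The closed formula is then recovered from the associated
Markov chain \cite[Cor.~4.2]{lines}. All three obtain uniqueness from a
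Lipschitz estimate and the Picard--Lindel\"of theorem in a Banach space.

Our purpose is to derive the formula by direct integration. It is known
that the marginals of a solution satisfy recombination equations of their
own \cite[Prop.~6]{BBS}. The observation we add, and have not seen in the
literature, is the following. If each segment of the sequence is labelled
by its two endpoints, {\em the sum over the crossover positions is a
matrix product}. The IPL equation then becomes a matrix version of
$\dot z=z^2$, which is solved like the scalar one. The formula,
existence and uniqueness come out of the same calculation. The two tools
involved are classical, namely the solution of Riccati equations by
matrix inversion \cite{Reid} and the enumeration of chains by powers of a
triangular matrix \cite[Sec.~3.6]{Stanley}.

Section~\ref{prel} fixes the notation. The complete proof occupies
Sections~\ref{measures} and~\ref{solution}, and uses no result from the
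papers mentioned. The remainder consists of supplements, on linkage
disequilibria (Section~\ref{lde}), mutation (Section~\ref{both}) and
selection (Section~\ref{sel}), and of a comparison with the earlier
proofs (Section~\ref{after}).

\section{Preliminaries} \label{prel}

Let $X=X_0\times\dots\times X_n$ be a product of non-empty locally compact
Hausdorff spaces, one for each {\em site\/} $0,\dots,n$. We write $\cM(X)$
for the space of finite signed regular Borel measures with the variation
norm $\|.\|$, and $\cM_+(X)$ and $\cP(X)$ for the positive and the
probability measures in it. Products of measures are understood as regular
Borel measures. A {\em rectangle\/} is a set $E=E_0\times\dots\times E_n$
with Borel sets $E_i\subset X_i$. The following is standard.

\begin{fact} \label{rect}
  A measure $\sigma\in\cM(X)$ that vanishes on all rectangles is zero.
\end{fact}
{\sc Proof}: Given a Borel set $B$ and $\varepsilon>0$, choose
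$K\subset B\subset O$ with $K$ compact, $O$ open and
$|\sigma|(O\setminus K)<\varepsilon$. Some finite union of open rectangles
lies between $K$ and $O$. Since $\sigma$ vanishes on this union,
$|\sigma(B)|<\varepsilon$. \qed

\smallskip
The {\em links\/} between neighbouring sites form the set
$L=\{\frac12,\frac32,\dots,n-\frac12\}$. Adding the two ends of the
sequence gives $L^*=L\cup\{-\frac12,n+\frac12\}$. For $\alpha<\beta$ in
$L^*$ and a rectangle $E$, put
$$
  L_{\alpha\beta}=\{\gamma\in L\mid\alpha<\gamma<\beta\},\qquad
  E_{\alpha\beta}=\{x\in X\mid x_i\in E_i
        \text{ for all }\alpha<i<\beta\}.
$$
When $\alpha$ and $\beta$ are the two ends, $E_{\alpha\beta}$ is $E$ itself.
All matrices below are real and indexed by $L^*$.

\section{Recombination} \label{recombi}

\subsection{Recombination on measures} \label{measures}

Let $\mu^{<\gamma}$ and $\mu^{>\gamma}$ be the marginals of $\mu\in\cM(X)$
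on the sites to the left and to the right of $\gamma\in L$. The
{\em recombinator\/} of \cite{BB} is
$$
  R_\gamma(\mu)\;=\;\frac{\mu^{<\gamma}\otimes\mu^{>\gamma}}{\|\mu\|}\,,
  \qquad R_\gamma(0)=0 .
$$
It maps $\cP(X)$ into itself, commutes with multiplication by positive
numbers, and satisfies $\|R_\gamma(\mu)\|\le\|\mu\|$. For $G\subset L$, let
$R_G$ be the composition of the $R_\gamma$ with $\gamma\in G$, in any
order, where $R_\varnothing$ is the identity.

\begin{fact} \label{chain}
  Let $\mu\in\cP(X)$, and let $\gamma_1<\dots<\gamma_k$ be the elements of\/
  $G\cap L_{\alpha\beta}$. Then
  $$
    R_G(\mu)(E_{\alpha\beta})\;=\;\mu(E_{\alpha\gamma_1})\,
    \mu(E_{\gamma_1\gamma_2})\cdots\mu(E_{\gamma_k\beta}),
  $$
  where the right-hand side means $\mu(E_{\alpha\beta})$ if $k=0$.
\end{fact}
{\sc Proof}: By definition, $R_\gamma(\mu)(E_{\alpha\beta})$ is
$\mu(E_{\alpha\gamma})\,\mu(E_{\gamma\beta})$ if
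$\gamma\in L_{\alpha\beta}$, and $\mu(E_{\alpha\beta})$ otherwise. Apply
this once for each link in $G$. \qed

\subsection{The IPL equation and its solution} \label{solution}

Given rates $\varrho_\gamma\ge0$, the IPL equation is
\begin{equation} \label{ipl}
  \dot\omega_t\;=\;\Phi(\omega_t)\;:=\;\sum_{\gamma\in L}
  \varrho_\gamma\bigl(R_\gamma(\omega_t)-\omega_t\bigr),\qquad t\ge0,
\end{equation}
for a continuously differentiable curve in $\cM(X)$. The formula to be
derived is
\begin{equation} \label{formula}
  \omega_t=\sum_{G\subset L}a_G(t)\,R_G(\omega_0),\qquad
  a_G(t)=\prod_{\gamma\in G}\bigl(1-e^{-\varrho_\gamma t}\bigr)
  \prod_{\gamma\in L\setminus G}e^{-\varrho_\gamma t}.
\end{equation}

Write $\varrho_{\alpha\beta}=\sum_{\gamma\in L_{\alpha\beta}}\varrho_\gamma$,
and give the two ends the rate $0$. For a curve $\omega_t$ and a rectangle
$E$, define a strictly upper triangular matrix $Z(t)$ and a diagonal matrix
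$D(t)$ by
$$
  Z_{\alpha\beta}(t)=e^{\varrho_{\alpha\beta}t}\,\omega_t(E_{\alpha\beta})
  \quad(\alpha<\beta),\qquad
  D(t)=\diag\bigl(e^{\varrho_\gamma t}-1\bigr)_{\gamma\in L^*},
$$
and put $A=Z(0)$.

\begin{prop} \label{key}
  For a continuously differentiable curve $\omega_t$ in $\cP(X)$, the
  following are equivalent.
  \begin{itemize}
  \item[\rm(a)] The curve solves the IPL equation \eqref{ipl}.
  \item[\rm(b)] For every rectangle, $\dot Z=Z\dot DZ$.
  \item[\rm(c)] For every rectangle,
     $Z=(\one-AD)^{-1}A=A+ADA+ADADA+\cdots$.
  \item[\rm(d)] The curve is given by \eqref{formula}.
  \end{itemize}
\end{prop}
{\sc Proof}: (a)$\,\Leftrightarrow\,$(b). By Fact~\ref{chain},
Eq.~\eqref{ipl} evaluated on $E_{\alpha\beta}$ reads
\begin{equation} \label{segments}
  \dot\omega_t(E_{\alpha\beta})
  +\varrho_{\alpha\beta}\,\omega_t(E_{\alpha\beta})
  \;=\sum_{\gamma\in L_{\alpha\beta}}
  \omega_t(E_{\alpha\gamma})\,\varrho_\gamma\,\omega_t(E_{\gamma\beta}),
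\end{equation}
and these evaluations together are equivalent to \eqref{ipl} by
Fact~\ref{rect}. Multiplication by
$e^{\varrho_{\alpha\beta}t}=e^{\varrho_{\alpha\gamma}t}\,
e^{\varrho_\gamma t}\,e^{\varrho_{\gamma\beta}t}$ turns \eqref{segments}
into $\dot Z_{\alpha\beta}=(Z\dot DZ)_{\alpha\beta}$.

\smallskip
(b)$\,\Leftrightarrow\,$(c). Since $AD$ is strictly upper triangular, the
inverse exists and the series terminates. We have $D(0)=0$ and
$$
  \frac{d}{dt}\,(\one-AD)^{-1}A\;=\;
  (\one-AD)^{-1}A\;\dot D\;(\one-AD)^{-1}A ,
$$
so $(\one-AD)^{-1}A$ solves (b) with initial value $A$. There is no other
strictly upper triangular solution, because (b) gives the derivative of
each entry in terms of entries closer to the diagonal.

\smallskip
(c)$\,\Leftrightarrow\,$(d). The $(\alpha,\beta)$ entry of the series is the
sum of the products
$A_{\alpha\gamma_1}D_{\gamma_1\gamma_1}A_{\gamma_1\gamma_2}\cdots
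D_{\gamma_k\gamma_k}A_{\gamma_k\beta}$ over all subsets
$H=\{\gamma_1<\dots<\gamma_k\}$ of $L_{\alpha\beta}$. By Fact~\ref{chain},
(c) thus says that
$$
  \omega_t(E_{\alpha\beta})\;=\sum_{H\subset L_{\alpha\beta}}
  \Bigl(e^{-\varrho_{\alpha\beta}t}
  \prod_{\gamma\in H}\bigl(e^{\varrho_\gamma t}-1\bigr)\Bigr)\,
  R_H(\omega_0)(E_{\alpha\beta}).
$$
This is \eqref{formula} evaluated on $E_{\alpha\beta}$. Indeed,
$R_G(\omega_0)(E_{\alpha\beta})$ depends only on $H=G\cap L_{\alpha\beta}$,
and in the sum of the $a_G(t)$ with given $H$, each link outside
$L_{\alpha\beta}$ contributes the factor
$(1-e^{-\varrho_\gamma t})+e^{-\varrho_\gamma t}=1$. Fact~\ref{rect}
completes the proof. \qed

\smallskip
For $\omega_0\in\cP(X)$, the sum in \eqref{formula} is a convex combination
of probability measures, smooth in $t$ and equal to $\omega_0$ at $t=0$. So
it solves \eqref{ipl}, and it is the only solution within $\cP(X)$. Two
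small points remain: that allowing signed measures produces no further
solutions, and that the coefficients are unique.

\begin{fact} \label{positive}
  Every solution of \eqref{ipl} satisfies $\|\omega_t\|\le\|\omega_0\|$. If
  it starts in $\cP(X)$, it stays there.
\end{fact}
{\sc Proof}: Let $\varrho=\sum_\gamma\varrho_\gamma$. Then
$u_t=e^{\varrho t}\omega_t$ satisfies $\|\dot u_t\|\le\varrho\|u_t\|$, and
Gronwall's inequality gives the first claim. If $\omega_0\in\cP(X)$, we thus
have $\|\omega_t\|\le1$, so the mass $m=\omega_t(X)$ obeys
$\dot m\ge\varrho(m^2-m)\ge\varrho(m-1)$. Hence $e^{-\varrho t}(m-1)$ cannot
decrease from its initial value $0$. This gives
$1\le\omega_t(X)\le\|\omega_t\|\le1$, which means $\omega_t\in\cP(X)$. \qed

\begin{fact} \label{indep}
  If each $X_i$ has at least two points, there is a $\nu\in\cP(X)$ for which
  the measures $R_G(\nu)$, $G\subset L$, are linearly independent.
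\end{fact}
{\sc Proof}: Call two points of each $X_i$ by the names $0$ and $1$, and take
$\nu=\frac12(\delta_{0\dots0}+\delta_{1\dots1})$. Consider the binary
sequence that starts with $0$ and changes its letter precisely at the links
in $H$. It has positive mass under $R_G(\nu)$ if and only if $H\subset G$.
The array of these masses is therefore triangular, with non-zero diagonal.
\qed

\smallskip
Rescaling reduces any non-zero $\omega_0\in\cM_+(X)$ to a probability
measure, while $\omega_0=0$ is covered by Fact~\ref{positive}. This proves
\cite[Thm.~2]{BB}, with uniqueness included.

\begin{theorem} \label{main}
  For each $\omega_0\in\cM_+(X)$, the IPL equation \eqref{ipl} has precisely
  one solution in $\cM(X)$ that starts at $\omega_0$, and it is given by
  \eqref{formula}. If each $X_i$ has at least two points, the $a_G(t)$ are
  the only coefficient functions that represent the solution in this way for
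  all $\omega_0\in\cM_+(X)$. \qed
\end{theorem}

\noindent{\sc Remark}: The second sentence is the `only if' part of
\cite[Thm.~2]{BB}, where the coefficients are also taken to be independent
of $\omega_0$. It has to be read in this way. For a complete product measure
$\omega_0$, all $R_G(\omega_0)$ are equal, and a site with only one letter
makes two of the $R_G$ coincide on $\cM_+(X)$, provided $n\ge1$.

\subsection{Linkage disequilibria} \label{lde}

In \cite{BB}, linkage disequilibria are defined through the operators
$T_G=\sum_{G\subset H\subset L}(-1)^{|H\setminus G|}R_H$. Their decay can also
be read off from \eqref{segments}. Let $\omega_t$ be a solution in $\cP(X)$,
let $Y$ be the strictly upper triangular matrix with entries
$\omega_t(E_{\alpha\beta})$, and put
$$
  C\;=\;\one-(\one+Y)^{-1}\;=\;Y-Y^2+Y^3-\cdots .
$$
The entries of $C$ are known elsewhere as Boolean cumulants \cite{SW}. By
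Fact~\ref{chain}, they are
$C_{\alpha\beta}=\sum_{H\subset L_{\alpha\beta}}(-1)^{|H|}
R_H(\omega_t)(E_{\alpha\beta})$. For $G=\{\gamma_1<\dots<\gamma_k\}$, a set
$H\supset G$ is obtained by choosing further links in each of the $k+1$
segments separately, so that
$$
  T_G(\omega_t)(E)\;=\;C_{-1/2,\,\gamma_1}\,C_{\gamma_1\gamma_2}\cdots
  C_{\gamma_k,\,n+1/2}\,.
$$
Let $U$ and $V$ be diagonal, with
$U_{\alpha\alpha}=\sum_{\gamma\le\alpha}\varrho_\gamma$ and
$V_{\alpha\alpha}=\sum_{\gamma<\alpha}\varrho_\gamma$. Then \eqref{segments}
says $\dot Y=(\one+Y)UY-YV(\one+Y)$, whence
$$
  \dot C\;=\;(\one+Y)^{-1}\,\dot Y\,(\one+Y)^{-1}\;=\;UC-CV .
$$
In other words, $\dot C_{\alpha\beta}=-\varrho_{\alpha\beta}C_{\alpha\beta}$.
With Fact~\ref{rect} and rescaling, we recover \cite[Prop.~6]{BB}.

\begin{coro}
  For $\omega_0\in\cM_+(X)$ and $G\subset L$, the solution of \eqref{ipl}
  satisfies $T_G(\omega_t)=\exp\bigl(-t\sum_{\gamma\in L\setminus G}
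  \varrho_\gamma\bigr)\,T_G(\omega_0)$. \qed
\end{coro}

\section{Mutation and recombination} \label{both}

Mutation is added by the argument of \cite[Sec.~4]{BB}, which we include for
completeness. Let $\cM^\otimes\subset\cM(X)$ be the closed span of the
measures $\mu_0\otimes\dots\otimes\mu_n$. It is the projective tensor product
of the $\cM(X_i)$, and each $R_\gamma$ maps it into itself. Let $q_i$ be
bounded generators of Markov semigroups on $\cM(X_i)$, and put
$Q=\sum_i\one\otimes\dots\otimes q_i\otimes\dots\otimes\one$. Then
$W=e^{tQ}=\bigotimes_ie^{tq_i}$ is a contraction of $\cM^\otimes$ that
preserves total mass, and hence also positivity.

\begin{lemma} \label{commute}
  On the positive measures in $\cM^\otimes$, one has $WR_\gamma=R_\gamma W$.
\end{lemma}
{\sc Proof}: Split $W=W_<\otimes W_>$ at $\gamma$. Since each $e^{tq_i}$
preserves total mass, $(W\mu)^{<\gamma}=W_<\,\mu^{<\gamma}$ and
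$(W\mu)^{>\gamma}=W_>\,\mu^{>\gamma}$ hold for
$\mu=\mu_0\otimes\dots\otimes\mu_n$, and thus on the closed span. Take the
product of the two identities, and use $\|W\mu\|=\|\mu\|$ for $\mu\ge0$. \qed

\smallskip
If $\mu_t$ is the solution of \eqref{ipl} with a positive initial value in
$\cM^\otimes$, then $\omega_t=e^{tQ}\mu_t$ satisfies
$\dot\omega_t=Q\omega_t+e^{tQ}\Phi(\mu_t)=Q\omega_t+\Phi(\omega_t)$. For
$\omega_0\neq0$, this curve never meets $0$. Away from $0$, each $R_\gamma$
is a bounded quadratic map divided by the norm, hence locally Lipschitz, so
the solution is unique. For $\omega_0=0$, uniqueness follows from Gronwall's
inequality. We arrive at \cite[Thm.~4]{BB}.

\begin{coro} \label{mutation}
  For positive $\omega_0\in\cM^\otimes$, the unique solution of
  $\dot\omega=Q\omega+\Phi(\omega)$ is
  $\omega_t=e^{tQ}\sum_{G\subset L}a_G(t)\,R_G(\omega_0)$. \qed
\end{coro}

\section{Selection} \label{sel}

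Theorem~6 of \cite{BB} asserts the analogue of Corollary~\ref{mutation} with
$Q$ replaced by a sum $S$ of single-site generators that need not preserve
mass. We do not reprove it, because it is false in this generality. (An
erratum to \cite{BB} has appeared \cite{erratum}, and we claim no priority
for this remark.)

To see this, take $X=\{0,1\}^2$, with one link of rate $\varrho>0$ and
recombinator $R$, and let $(S\mu)(\{x\})=x_0\,\mu(\{x\})$. If $\mu_t$ solves
\eqref{ipl}, then $e^{tS}\mu_t$ solves $\dot\eta=S\eta+\Phi(\eta)$ if and
only if $e^{tS}R(\mu_t)=R(e^{tS}\mu_t)$ for all $t$. For
$\mu_0=\frac12(\delta_{00}+\delta_{11})$, the measure $\mu_t$ gives mass
$\frac14(1+e^{-\varrho t})$ to each of $00$ and $11$, and mass
$\frac14(1-e^{-\varrho t})$ to each of $01$ and $10$. So $R(\mu_t)$ is
uniform, and the two letters at site $1$ have equal mass under
$e^{tS}R(\mu_t)$. Under $R(e^{tS}\mu_t)$, their masses differ by
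$\frac12e^{-\varrho t}(e^t-1)$, which is positive for $t>0$.

\section{Afterthoughts} \label{after}

Like its predecessors, the proof of Theorem~\ref{main} rests on the
factorization of a recombined measure at a cut. In \cite[Prop.~4]{BB} and
\cite[Lemmas~1 and~3]{MB}, this is used to move a nonlinear recombinator
through a convex combination, which is the central step of both arguments.
Here, the same bookkeeping is done by the rule for differentiating an inverse
matrix. No commutation relation is needed, either for recombinators or for
flows, and no Lipschitz estimate or general existence or invariance theorem.
Nor does the answer have to be known beforehand, since the coefficients
$a_G(t)$ appear when the series is multiplied out.

The linear system of \cite{fast} has, for single crossovers, one unknown for
each of the $2^n$ subsets of $L$. It is replaced here by one matrix of size
$n+2$. In particular, once $A$ is known, $\omega_t(E)$ can be computed by back
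substitution in $O(n^2)$ operations. This economy comes from the fact that a
single crossover cuts a segment into two segments. For general crossover
patterns, the methods of \cite{BBS,fast} are still required.

\begin{thebibliography}{99}
\small

\bibitem{EB}
E.~Baake,
{\em Mutation and recombination with tight linkage},
J.\ Math.\ Biol.\ {\bf 42} (2001) 455--488.

\bibitem{ICM}
E.~Baake,
{\em Deterministic and stochastic aspects of single-crossover recombination},
in: {\em Proceedings of the International Congress of Mathematicians},
Hyderabad (2010); arXiv:1101.2081.

\bibitem{fast}
E.~Baake and M.~Baake,
{\em Haldane linearisation done right: Solving the nonlinear recombination
equation the easy way},
Discr.\ Cont.\ Dyn.\ Syst.\ {\bf 36} (2016) 6645--6656; arXiv:1606.05175.

\bibitem{lines}
E.~Baake and M.~Baake,
{\em Ancestral lines under recombination},
in: {\em Probabilistic Structures in Evolution}, EMS Press, Berlin (2021);
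arXiv:2002.08658.

\bibitem{BBS}
E.~Baake, M.~Baake and M.~Salamat,
{\em The general recombination equation in continuous time and its solution},
Discr.\ Cont.\ Dyn.\ Syst.\ {\bf 36} (2016) 63--95; arXiv:1409.1378.

\bibitem{MB}
M.~Baake,
{\em Recombination semigroups on measure spaces},
Monatsh.\ Math.\ {\bf 146} (2005) 267--278; math/0506099.

\bibitem{BB}
M.~Baake and E.~Baake,
{\em An exactly solved model for mutation, recombination and selection},
Canad.\ J.\ Math.\ {\bf 55} (2003) 3--41; math/0210422.

\bibitem{erratum}
M.~Baake and E.~Baake,
{\em Erratum to: An exactly solved model for recombination, mutation and
selection},
Canad.\ J.\ Math.\ {\bf 60} (2008) 264--265.

\bibitem{Reid}
W.~T.~Reid,
{\em Riccati Differential Equations},
Academic Press, New York (1972).

\bibitem{SW}
R.~Speicher and R.~Woroudi,
{\em Boolean convolution},
in: {\em Free Probability Theory}, Fields Inst.\ Commun.\ 12,
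AMS, Providence, RI (1997), pp.\ 267--279.

\bibitem{Stanley}
R.~P.~Stanley,
{\em Enumerative Combinatorics}, vol.\ 1, 2nd ed.,
Cambridge University Press, Cambridge (2012).

\end{thebibliography}
\end{document}
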